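\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F_q}
\newcommand{\FT}{\mathcal F}
\newcommand{\A}{\mathbb A}

\begin{document}
\title{On restriction estimates for the zero radius sphere\\ over finite fields beyond the $L^2$ range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extension operator of the zero radius sphere in $\F^d$ is known to map $L^2$ to $L^{2+4/d}$ when $d\equiv 2$ and $q\equiv 3 \pmod 4$. We pass this exponent in all sufficiently large dimensions, obtaining $L^p\to L^r$ estimates down to $r=2+4/(d+c\log d)$ with an asymptotically optimal $p$. The same range of $r$ is obtained for all non-degenerate spheres and paraboloids. We also disprove the finite field cone restriction conjecture for every form of dimension at least five that is not split, and we prove its remaining four-dimensional case.
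\end{abstract}

\section{Introduction}

Stein's restriction problem asks for which exponents the Fourier transform of a function can be restricted to a curved surface in $\mathbb R^d$; see \cite{Ta04} for an introduction. Its finite field version was introduced by Mockenhaupt and Tao \cite{MT04}. We begin with the definitions.

Let $q$ be an odd prime power and let $\chi$ be the canonical additive character of $\F$. The space $\F^d$ carries the counting measure $dx$. A variety $V$ in the dual space carries the uniform probability measure $d\sigma$. For $g:\F^d\to\mathbb C$ and $f:V\to \mathbb C$, put
$$\widehat g(\xi)=\sum_{x\in\F^d} g(x)\chi(-x\cdot\xi),\qquad (fd\sigma)^\vee(x)=\frac1{|V|}\sum_{\xi\in V}f(\xi)\chi(x\cdot \xi).$$
We write $X\ll Y$ if $X\le CY$ with $C$ independent of $q$, and $X\sim Y$ if $X\ll Y\ll X$. The statement $R^*_V(p\to r)\ll1$ means that
$$\|(fd\sigma)^\vee\|_{L^r(\F^d,dx)}\ll\|f\|_{L^p(V,d\sigma)}\quad\mbox{for all } f,$$
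or equivalently that $\|\widehat g\|_{L^{p'}(V,d\sigma)}\ll\|g\|_{L^{r'}(\F^d,dx)}$ for all $g$. It remains true if $p$ or $r$ is increased. It is unaffected by a linear change of coordinates, or by replacing the dot product with another non-degenerate pairing.

Let $Q$ and $Q_0$ be non-degenerate quadratic forms on $\F^d$ and $\F^{d-1}$, where $d\ge3$. The spheres and the paraboloid are
$$S_j=\{\xi\in\F^d: Q(\xi)=j\}\quad(j\in\F),\qquad P=\{(\xi,Q_0(\xi)):\xi\in\F^{d-1}\}.$$
Each has $\sim q^{d-1}$ points. The zero radius sphere $S_0$ is also called a cone. Let $\ell$ be the Witt index of $Q$, that is, the largest dimension of a subspace contained in $S_0$. It equals $(d-1)/2$ for odd $d$, and $d/2$ or $(d-2)/2$ for even $d$. We call $Q$ \emph{split} if $\ell=d/2$. For a sum of $d$ squares, $\ell=(d-2)/2$ exactly when $d\equiv 2$ and $q\equiv3\pmod 4$.

Two necessary conditions for $R^*_{S_0}(p\to r)\ll1$ are known \cite{MT04,KLP}:
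\begin{equation}\label{Old}
r\ge \frac{p'(d-\ell)}{d-1-\ell}\qquad\mbox{and}\qquad r\ge\frac{2d-2}{d-2}.
\end{equation}
The cone restriction conjecture, as formulated by Koh, Lee and Pham \cite[Conjecture 1.3]{KLP}, says that they are sufficient. For $p=2$, the Stein--Tomas argument gives the optimal range when $d$ is odd or $Q$ is split \cite{KS}. The remaining case for sums of squares was settled by Iosevich, Koh, Lee, Pham and Shen.

\begin{theorem}[\cite{IKLPS}]\label{Known}
Let $Q(\xi)=\xi_1^2+\cdots+\xi_d^2$, where $d\ge 6$, $d\equiv2\pmod4$ and $q\equiv3\pmod 4$. Then $R^*_{S_0}(2\to r)\ll1$ for $r\ge (2d+4)/d$.
\end{theorem}

A companion result for $d\equiv0\pmod4$ appears in \cite{KLP}. It proves the cone conjecture for $d=4$ when $Q$ is not split.

The exponent $(2d+4)/d$ also marks the limit of what is known for the other quadrics. For the paraboloid it was reached by Iosevich, Koh and Lewko \cite{IKL} in even dimensions $d\ge8$, and by Koh, Pham and Vinh \cite{KPV} in certain odd dimensions. For spheres of non-zero radius in even dimensions it was reached recently by Pham and Xue \cite{PX}. In the case $p>2$, Lewko \cite{Le19} lowered the Stein--Tomas exponent $(2d+2)/(d-1)$ for the paraboloid, with $d$ odd and $-1$ a square, by a small amount that is not made explicit for $d\ge7$. We know of no earlier estimate with $r<(2d+4)/d$ for any of these varieties in high dimensions, even with $p=\infty$.

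\subsection*{The aim of this article}

Our main result goes below $(2d+4)/d=2+4/d$ in every sufficiently large dimension, over every field of odd order.

\begin{theorem}\label{Main}
There are absolute constants $c>0$ and $d_0$ with the following property. Let $d\ge d_0$ and $0\le\delta\le c\log d$. Let $V\subset\F^d$ be the zero radius sphere, a sphere of non-zero radius, or a paraboloid. Then
$$R^*_V\Big(p\to 2+\frac{4}{d+\delta}\Big)\ll1\quad\mbox{whenever}\quad \frac12-\frac1p\ge\frac{\delta+5}{d^2}.$$
\end{theorem}

To see how good the exponent $p$ is, we need necessary conditions stronger than \eqref{Old}.

\begin{theorem}\label{Nec}
If $R^*_{S_0}(p\to r)\ll1$, then
\begin{equation}\label{New}
\frac{d-1-i}{r}+\frac ip\le\frac{d-2}{2}\qquad\mbox{for } i=0,1,\dots,\ell-1.
\end{equation}
\end{theorem}

In the setting of Theorem \ref{Known}, these two results determine a new piece of the boundary of the admissible region, up to a factor $1+O(1/\log d)$ in $\frac12-\frac1p$. The case $\delta=0$ below is Theorem \ref{Known}.

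\begin{corollary}\label{Cor}
Assume the hypotheses of Theorem \ref{Known}. Let $d$ be sufficiently large, and let $0\le\delta\le c\log d$. Then the estimate $R^*_{S_0}\big(p\to2+\frac4{d+\delta}\big)\ll1$
\begin{enumerate}
\item holds if $\displaystyle \frac12-\frac1p\ge\Big(1+\frac{6}{c\log d}\Big)\frac{\delta}{d^2}$;
\item fails if $\displaystyle \frac12-\frac1p<\frac{\delta}{(d-4)(d+\delta+2)}$.
\end{enumerate}
\end{corollary}

At $r=(2d-2)/(d-2)$, the case $i=1$ of \eqref{New} forces $p\ge r$. The conditions \eqref{Old} allow some $p<r$ there unless $Q$ is split. Hence \emph{the conditions \eqref{Old} are not sufficient when $d\ge5$ and $Q$ is not split}. This disproves part (1) of \cite[Conjecture 1.3]{KLP} for $d\ge5$, and part (3) for $d\ge8$. The following statement appears to be the right replacement. By interpolation with the sharp $L^2$ estimates, it would show that \eqref{Old} and \eqref{New} together are sufficient.

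\begin{conjecture}\label{Conj}
For every non-degenerate $Q$, we have $R^*_{S_0}\big(\frac{2d-2}{d-2}\to\frac{2d-2}{d-2}\big)\ll1$.
\end{conjecture}

We prove this in the four-dimensional case left open in \cite{KLP}. A sum of four squares is split over every $\F$, so the next theorem applies to it.

\begin{theorem}\label{Four}
If $d=4$ and $Q$ is split, then $R^*_{S_0}(3\to3)\ll1$. Consequently, $R^*_{S_0}(p\to r)\ll1$ if and only if $r\ge3$ and $r\ge 2p'$.
\end{theorem}

For $d\ge5$ we do not prove Conjecture \ref{Conj}, whose target exponent corresponds to $\delta=d-4$. Also, our constant $d_0$ is very large, so we do not lower the exponent of Theorem \ref{Known} in small dimensions such as $d=6$.

The closest earlier argument to our proof of Theorem \ref{Main} is that of Lewko \cite{Le19}. He slices the test function as in \cite{MT04}, and separates slices of small additive energy from slices that lie near isotropic subspaces. For our problem the energy is smaller than its maximum by a power of $q$, and approximate groups take the place of subspaces. We find them with the Balog--Szemer\'edi--Gowers theorem, which Bourgain \cite{Bo99} brought to the high-dimensional Kakeya problem. Two further steps are needed. The first is a dichotomy, based on the quotient set argument of sum-product theory \cite{BKT}: on an approximate group, either most quadratic phases oscillate, or all of them have small Wiener algebra norm. The second arranges the approximate groups into well separated clusters. This second step is the only source of the logarithm.

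Section \ref{S2} contains the proofs of Theorem \ref{Main} and of the sharpness statements. Theorem \ref{Four} is proved in Section \ref{S3}.

\section{Extension estimates below $(2d+4)/d$ (Theorem \ref{Main})}\label{S2}

We first prove a weak-type estimate for paraboloids. The spheres will then be treated as unions of paraboloids.

Let $Q_0$ be a non-degenerate form on $\F^n$, and write $x\cdot y$ for the symmetric bilinear form with $x\cdot x=Q_0(x)$. Norms $\|\cdot\|_s$ are taken with counting measure. Put
$$Z=q^{n/2},\qquad \FT u=Z^{-1}\widehat u,\qquad e_\tau(x)=\chi(\tau Q_0(x)),\qquad U_t=\FT^{-1}e_t\FT .$$
The operators $\FT$ and $U_t$ are unitary, and $U_sU_t=U_{s+t}$. For $t\neq0$, evaluating a Gauss sum shows that $U_t$ has the kernel
\begin{equation}\label{Kernel}
U_t(x,y)=\omega_tZ^{-1}\chi\big(-Q_0(x-y)/4t\big),\qquad|\omega_t|=1.
\end{equation}
In particular,
\begin{equation}\label{Lens}
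|U_tu(x)|=|\FT(e_\tau u)(2\tau x)|,\qquad\mbox{where }\tau=-1/4t.
\end{equation}

For sets $A,B\subset\F^n$, we write $\alpha A$ for the dilate by $\alpha\in\F$ and $A^{(m)}$ for the $m$-fold sumset. The additive energy is
$$E(A,B)=|\{(a,a',b,b')\in A^2\times B^2:a-a'=b-b'\}|=\sum_x|A\cap(x+B)|^2,$$
and $E(A)=E(A,A)$. We use three standard facts about finite non-empty subsets of an abelian group \cite[Chapters 2 and 6]{TV}.
\begin{itemize}
\item[(R)] \emph{Ruzsa's triangle inequality.} $|A-B||S|\le|A-S||S-B|$.
\item[(P)] \emph{Pl\"unnecke--Ruzsa.} If $|A-A|\le K|A|$, then $|A^{(m)}-A^{(m')}|\le K^{m+m'}|A|$.
\item[(B)] \emph{Balog--Szemer\'edi--Gowers.} If $K\ge2$ and $E(A)\ge|A|^3/K$, then some $A'\subset A$ satisfies $|A'|\ge K^{-C}|A|$ and $|A'-A'|\le K^C|A|$, where $C$ is absolute.
\end{itemize}
Taking $S=A'\cap(x+B')$ in (R), we get, for all sets $A,A',B,B'$ and all $x$,
\begin{equation}\label{Inter}
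|A'\cap(x+B')|\,|A-B|\le|A-A'|\,|B'-B|.
\end{equation}

\subsection{Weak-type restriction estimates for the paraboloid}

\begin{lemma}\label{Weak}
There are absolute constants $c>0$ and $n_0$ such that the following holds for $n\ge n_0$ and $1\le k\le c\log n$. Let $G\subset\F^n$ with $|G|\le q^kZ$. Let $u_t$, $t\in\F$, be functions supported on $G$ with $\sum_t\|u_t\|_2^2=1$. Then
$$\sum_{t\in\F}U_{-t}u_t=a+b,\qquad\mbox{where}\quad\|a\|_2^2\ll q^{7/8}\quad\mbox{and}\quad\|\FT b\|_1\ll q^{\sqrt n}Z^{1/2}.$$
\end{lemma}

The trivial bound for the squared norm of this sum is $q$. So the lemma gains a power of $q$, apart from a term whose Fourier transform is highly concentrated. It rests on two lemmas, which are proved in the next two subsections.

\begin{lemma}\label{Dec}
For each $D\ge1$ there is a constant $C_D$ with the following property. If $k\ge1$ and $|G|\le q^kZ$, then $G$ can be partitioned into a set $G_0$ with $E(G_0)\le q^{-4}Z^3$ and at most $C_Dkq^{1/8}$ further sets $G_\nu$. For each of the further sets there are a number $L$ with $q\le L\le q^{\exp(C_Dk)}$ and a partition $G_\nu=X_1\cup\dots\cup X_J$ with $J\le L$ such that
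$$|X_i|\ge Z/L,\qquad|X_i-X_i|\le LZ,\qquad|X_i-X_{i'}|\ge L^DZ\quad(i\ne i').$$
\end{lemma}

\begin{lemma}\label{One}
There is an absolute constant $C_1\ge 1$ with the following property. Let $L\ge q$, and let $X,Y\subset\F^n$ satisfy $|X|\ge Z/L$, $|X-X|\le LZ$ and $|Y|\le L^{12}Z$. Put $X^+=X^{(3)}-X^{(2)}$. Then every $u$ supported on $X$ can be written as $u=u^\flat+u^\sharp$, where both terms are supported on $X^+$ and
$$\|u^\flat\|_2\le\|u\|_2,\qquad\|\FT u^\sharp\|_1\le L^{C_1}Z^{1/2}\|u\|_2,\qquad\sum_{t\ne0}\|1_YU_tu^\flat\|_2^2\le3q^{1/2}\|u\|_2^2.$$
\end{lemma}

\paragraph{Proof of Lemma \ref{Weak}.}
Apply Lemma \ref{Dec} with the absolute constant $D=2C_1+42$. We treat the restrictions of the $u_t$ to each part of $G$ separately. For a fixed part we keep the notation $u_t$ for these restrictions, and we put $\mathcal E=\sum_t\|u_t\|_2^2$.

\textbf{The part $G_0$.} Let $t\neq0$. By \eqref{Kernel}, the operator $1_{G_0}U_t1_{G_0}$ has the same singular values as the matrix $\big(Z^{-1}\chi(x\cdot y/2t)\big)_{x,y\in G_0}$. We bound the largest singular value by the sum of the fourth powers, and then use the Cauchy--Schwarz inequality and Plancherel's theorem:
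$$\|1_{G_0}U_t1_{G_0}\|^4\le Z^{-4}\sum_h|G_0\cap(h+G_0)|\,|\widehat{1_{G_0}}(h/2t)|^2\le Z^{-3}E(G_0)\le q^{-4}.$$
Therefore $\|\sum_tU_{-t}u_t\|_2^2\le\mathcal E+q^{-1}(\sum_t\|u_t\|_2)^2\le2\mathcal E$. We put this whole contribution into $a$.

\textbf{A part $G_\nu=X_1\cup\dots\cup X_J$.} We have $|X_i|\le LZ$ and $|X_i-X_i|\le L^2|X_i|$. So (P) gives $|X_i^+|\le L^{11}Z$ and $|X_i^+-X_i|\le L^{13}Z$. Thus $Y=\bigcup_iX_i^+$ has $|Y|\le L^{12}Z$, and \eqref{Inter} gives
\begin{equation}\label{Sep}
|X_i^+\cap(h+X_{i'}^+)|\le L^{26-D}Z\qquad(i\neq i',\ h\in\F^n).
\end{equation}
Let $u$ be supported on $G_\nu$. Apply Lemma \ref{One}, with this $Y$, to each $u^i=u1_{X_i}$, and put $v=\sum_iu^{i\flat}$. Then $v$ is supported on $Y$. We claim that
\begin{equation}\label{Two}
\|v\|_2^2\le2\|u\|_2^2\qquad\mbox{and}\qquad\sum_{s\ne0}\|1_YU_sv\|_2^2\le4q^{1/2}\|u\|_2^2.
\end{equation}
The diagonal terms in both expressions are controlled by Lemma \ref{One}, so let $i\ne i'$. Since $\langle u^i,u^{i'}\rangle=0$, we have
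$$\langle u^{i\flat},u^{i'\flat}\rangle=-\langle u^i,u^{i'\sharp}\rangle-\langle u^{i\sharp},u^{i'\flat}\rangle.$$
Both inner products on the right are sums over $X_i^+\cap X_{i'}^+$. Moreover $\|u^{i\sharp}\|_\infty\le Z^{-1}\|\FT u^{i\sharp}\|_1\le L^{C_1}Z^{-1/2}\|u^i\|_2$, and likewise for $i'$. So \eqref{Sep} gives
$$|\langle u^{i\flat},u^{i'\flat}\rangle|\le2L^{C_1+13-D/2}\|u^i\|_2\|u^{i'}\|_2=2L^{-8}\|u^i\|_2\|u^{i'}\|_2.$$
As $J\le L$, the first bound in \eqref{Two} follows.

Next, let $\phi$ and $\phi'$ be supported on $X_i^+$ and $X_{i'}^+$. Plancherel's theorem, the Cauchy--Schwarz inequality and \eqref{Sep} give
$$\big\|\FT\phi\;\overline{\FT\phi'}\big\|_2^2=Z^{-2}\sum_h\Big|\sum_x\phi(x+h)\overline{\phi'(x)}\Big|^2\le L^{26-D}Z^{-1}\|\phi\|_2^2\|\phi'\|_2^2.$$
By \eqref{Lens} and the bound on $|Y|$, it follows that for $s\ne0$,
$$\sum_{y\in Y}|U_su^{i\flat}(y)|\,|U_su^{i'\flat}(y)|\le L^{19-D/2}\|u^i\|_2\|u^{i'}\|_2\le L^{-2}\|u^i\|_2\|u^{i'}\|_2.$$
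The sum of this over $s$ and over $i\ne i'$ is at most $qJL^{-2}\|u\|_2^2\le\|u\|_2^2$. This proves \eqref{Two}.

Let $v_t$ be the function obtained in this way from $u_t$, and set
$$a_\nu=\sum_tU_{-t}v_t,\qquad b_\nu=\sum_tU_{-t}(u_t-v_t).$$
Since each $v_s$ is supported on $Y$, the bounds \eqref{Two} give
$$\|a_\nu\|_2^2=\sum_{s,t}\langle U_{s-t}v_t,v_s\rangle\le2\mathcal E+\sum_t\Big(\sum_{s\neq t}\|1_YU_{s-t}v_t\|_2^2\Big)^{1/2}(2\mathcal E)^{1/2}\ll q^{3/4}\mathcal E.$$
The operator $U_{-t}$ does not change the modulus of the Fourier transform, and there are at most $L^2$ pairs $(t,i)$. Hence $\|\FT b_\nu\|_1\le L^{C_1+1}Z^{1/2}\mathcal E^{1/2}$.

\textbf{Summation.} There are $O(kq^{1/8})$ parts, and their values of $\mathcal E$ add up to $1$. By the triangle and Cauchy--Schwarz inequalities,
$$\|a\|_2^2\ll kq^{7/8}\qquad\mbox{and}\qquad\|\FT b\|_1\ll k^{1/2}q^{(C_1+2)\exp(C_Dk)}Z^{1/2}.$$
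Take $c=1/(3C_D)$. Then $(C_1+2)\exp(C_Dk)\le(C_1+2)n^{1/3}\le\sqrt n$ for large $n$. Since $k$ is bounded in terms of $n$, the lemma follows. $\hfill\square$

\subsection{Proof of Lemma \ref{Dec}}

We remove subsets from $G$ one at a time, for as long as the remaining set $G'$ has $E(G')>q^{-4}Z^3$. Such a set satisfies $|G'|\ge q^{-4/3}Z$ and $E(G')\ge q^{-7k}|G'|^3$. By (B), it contains a set $B$ with
$$|B|\ge Z/K,\qquad|B-B|\le KZ,$$
where $K=q^{C_0k}$ and $C_0\ge1$ is absolute. We remove $B$ and continue. This yields disjoint sets $B_1,\dots,B_M$ with $M\le K^2$, and a remainder $G_0$ with the required energy.

Define $\rho(i,i)=0$, and for $i\ne i'$ define
$$\rho(i,i')=\log_q\frac{|B_i-B_{i'}|}{(|B_i||B_{i'}|)^{1/2}}.$$
By (R), this is a pseudometric on $\{1,\dots,M\}$. For all $i,i'$, equal or not,
\begin{equation}\label{Rho}
q^{\rho(i,i')}Z/K\le|B_i-B_{i'}|\le q^{\rho(i,i')}KZ.
\end{equation}
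Apply Lemma \ref{Metric} of the Appendix with
$$\mu=q^{1/8},\qquad m=\lceil16C_0k\rceil,\qquad R_0=5C_0k,\qquad T=5D+2.$$
This is allowed because $\mu^m\ge K^2\ge M$. We obtain at most $mq^{1/8}$ classes, and we let $G_\nu$ be the union of the $B_i$ in the $\nu$-th class.

Consider a class with scale $R$, and put $L=q^{5R}$. Then $K^5\le q^R$ and $\log_qL\le25C_0kT^m\le\exp(C_Dk)$ for a suitable $C_D$. The sets $X_1,\dots,X_J$ are the unions of the $B_i$ over the clusters of the class. Clearly $J\le M\le L$, and each of these sets has at least $Z/L$ elements. If $X$ and $X'$ are two of them, then \eqref{Rho} gives
$$|X-X|\le M^2q^{4R}KZ\le LZ\qquad\mbox{and}\qquad|X-X'|\ge q^{(T-1)R}Z/K\ge L^DZ.$$
This proves the lemma. $\hfill\square$

\subsection{Proof of Lemma \ref{One}}

In this proof, $\alpha\lessapprox\beta$ means that $\alpha\le L^C\beta$ for an absolute constant $C$. Since $L\ge q\ge3$, this notation absorbs constants and fixed powers of $q$.

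For a function $h(x)=\sum_\zeta\kappa(\zeta)\chi(x\cdot\zeta)$ on $\F^n$, the Wiener algebra norm is $\|h\|_\A=\|\kappa\|_1$. We have $\FT(hu)=\kappa*\FT u$. The norm is submultiplicative. It is not increased by translation, by complex conjugation, by multiplication by a character, or by replacing $h(x)$ with $h(\alpha x)$.

Put $A=X-X$. This set is symmetric and contains $0$, and $X^+=X+A+A$. Fix $x_0\in X$, so that $X\subset x_0+A$. We have $|A|\gtrapprox Z$, and (P) gives $|A^{(m)}|\lessapprox Z$ for each fixed $m$. Define
$$w=|A|^{-1}1_{X+A}*1_A.$$
Then $0\le w\le1$, $w=1$ on $X$, and $w=0$ outside $X^+$. By the Cauchy--Schwarz inequality and Plancherel's theorem, $\|w\|_\A\le(|X+A|/|A|)^{1/2}\lessapprox1$. Let
$$\Gamma=\Big\{\sigma\in\F^*:\ \Big|\sum_xw(x)\chi(\sigma Q_0(x)+x\cdot\xi)\Big|\ge L^{-13}Z\ \mbox{ for some }\xi\in\F^n\Big\}.$$

\textbf{Case 1: $|\Gamma|\le q^{1/2}$.} We take $u^\flat=u$ and $u^\sharp=0$. For $t\ne0$, let $M_t=1_YU_t\sqrt w$. Then $\|M_t\|\le1$ and $M_tu=1_YU_tu$. By \eqref{Kernel}, each entry of $M_tM_{t'}^*$, in a row and column indexed by $Y$, has modulus
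$$Z^{-2}\Big|\sum_xw(x)\chi(\sigma Q_0(x)+x\cdot\xi)\Big|,\qquad\sigma=\frac1{4t'}-\frac1{4t},$$
for some $\xi$. If $\sigma\notin\Gamma\cup\{0\}$, it follows that $\|M_tM_{t'}^*\|\le|Y|L^{-13}Z^{-1}\le1/q$. For each $t$, at most $|\Gamma|+1$ values of $t'$ are not covered by this bound. The operator $u\mapsto(M_tu)_{t\neq0}$ has squared norm equal to the norm of the block matrix $(M_tM_{t'}^*)$. By Schur's test, that norm is at most $|\Gamma|+2\le3q^{1/2}$, as required.

\textbf{Case 2: $|\Gamma|>q^{1/2}$.} For $\sigma\in\Gamma$, choose $\xi$ as in the definition of $\Gamma$, and write
$$\phi(x)=\chi(\sigma Q_0(x)+x\cdot\xi),\qquad\theta=\sum_xw(x)\phi(x).$$
Thus $|\theta|\gtrapprox Z$, and
\begin{equation}\label{Cocycle}
\phi(x+a)=\phi(x)\phi(a)\chi(2\sigma x\cdot a).
\end{equation}

\emph{Step 1. We show that $|\sigma A-\sigma'A|\lessapprox Z$ for all $\sigma,\sigma'\in\Gamma$.}

Put $p_\sigma(h)=|\widehat{1_A}(2\sigma h)|^2$. By the definition of $w$ and \eqref{Cocycle},
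$$|A|\,\theta=\sum_{x\in X+A}\sum_{a\in A}\phi(x)\phi(a)\chi(2\sigma x\cdot a).$$
Apply the Cauchy--Schwarz inequality first in $a$ and then in the resulting pair $x,x'$:
$$|A|^4|\theta|^4\le|A|^2|X+A|^2\sum_{x,x'\in X+A}p_\sigma(x-x')\le|A|^2|X+A|^3\sum_{h\in A^{(3)}}p_\sigma(h).$$
Hence $\sum_{h\in A^{(3)}}p_\sigma(h)\gtrapprox Z^3$, and the same holds for $\sigma'$. Multiplying the two bounds, we get
$$Z^6\lessapprox\sum_{z\in A^{(6)}}\sum_{h\in\F^n}p_\sigma(h)p_{\sigma'}(h+z)\le|A^{(6)}|\,Z^2E(\sigma A,\sigma'A).$$
For the last inequality, expand $p_\sigma$ and $p_{\sigma'}$ and sum over $h$ by orthogonality. Thus $E(\sigma A,\sigma'A)\gtrapprox Z^3$. Since $\sum_x|\sigma A\cap(x+\sigma'A)|=|A|^2$, some $x$ has $|\sigma A\cap(x+\sigma'A)|\gtrapprox Z$. Now \eqref{Inter} gives $|\sigma A-\sigma'A|\lessapprox|A-A|^2/Z\lessapprox Z$.

\emph{Step 2. We find a set $W$ with $X^+\subset x_0+W$, $|W-W|\lessapprox Z$, and $\alpha W\subset W$ for all $\alpha\in\F$.}

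The set $H=\bigcup_{\sigma\in\Gamma}\sigma A$ is symmetric, and Step 1 gives $|H-H|\lessapprox Z\lessapprox|H|$. So $|H^{(4)}|\lessapprox Z$ by (P). Let $\alpha\in\F$. Since $|\Gamma|^2>q$, the map $(\sigma,\sigma')\mapsto\sigma-\alpha\sigma'$ is not injective on $\Gamma^2$. Hence there are $\sigma_1,\dots,\sigma_4\in\Gamma$ with $\sigma_3\neq\sigma_4$ and $\sigma_1-\sigma_2=\alpha(\sigma_3-\sigma_4)$. It follows that
$$|A+\alpha A|=|(\sigma_3-\sigma_4)A+(\sigma_1-\sigma_2)A|\le|H^{(4)}|\lessapprox Z.$$
Therefore $A_*=\bigcup_{\alpha\in\F}\alpha A$ satisfies $|A_*-A_*|\lessapprox Z\lessapprox|A_*|$. By (P), the set $W=A_*^{(3)}$ has the required properties.

\emph{Step 3. We show that $\|e_\tau w\|_\A\lessapprox1$ for every $\tau\in\F$.}

Fix one $\sigma\in\Gamma$, with its $\phi$ and $\theta$. For $a\in W$, the function $x\mapsto w(x+a)$ is supported on $X^+-W$. So \eqref{Cocycle} gives
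$$\theta=\sum_{x\in X^+-W}w(x+a)\phi(x+a)=\phi(a)\sum_{x\in X^+-W}\phi(x)\,w(x+a)\chi(2\sigma x\cdot a).$$
This says that $e_{-\sigma}$ agrees on $W$ with the function
$$h(a)=\theta^{-1}\chi(a\cdot\xi)\sum_{x\in X^+-W}\phi(x)\,w(x+a)\chi(2\sigma x\cdot a),\qquad a\in\F^n.$$
As a function of $a$, each summand has norm $\|w\|_\A$. Hence $\|h\|_\A\le|\theta|^{-1}|W-W|\,\|w\|_\A\lessapprox1$.

Every $\tau\in\F$ has the form $\sigma(\alpha^2-\beta^2)$. Since $W$ is closed under dilations, $e_\tau(a)=\overline{h(\alpha a)}\,h(\beta a)$ for $a\in W$. Also $e_\tau(x_0+a)=e_\tau(x_0)\chi(2\tau x_0\cdot a)e_\tau(a)$. So $e_\tau$ agrees on $x_0+W$, which contains the support of $w$, with a function of norm at most $\|h\|_\A^2$. Multiplying by $w$ completes this step.

\emph{Step 4. We construct the decomposition.}

Write $e_\tau(x)w(x)=\sum_\zeta\kappa_\tau(\zeta)\chi(x\cdot\zeta)$, and let $\Theta=\max_\tau\|\kappa_\tau\|_1\lessapprox1$. For $\tau\ne0$, put
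$$m_\tau(\zeta)=\sum_{y\in2\tau Y}|\kappa_\tau(y-\zeta)|,\qquad\mbox{and let}\qquad\Lambda=\bigcup_{\tau\neq0}\Big\{\zeta:m_\tau(\zeta)\ge\frac1{q\Theta}\Big\}.$$
Since $\sum_\zeta m_\tau(\zeta)\le\Theta|Y|$, we have $|\Lambda|\le q^2\Theta^2|Y|\lessapprox Z$. Define
$$u^\sharp=w\,\FT^{-1}(1_\Lambda\FT u),\qquad u^\flat=w\,\FT^{-1}(1_{\Lambda^c}\FT u).$$
Both functions are supported on $X^+$, and their sum is $wu=u$. Clearly $\|u^\flat\|_2\le\|u\|_2$, and
$$\|\FT u^\sharp\|_1\le\|w\|_\A|\Lambda|^{1/2}\|u\|_2\lessapprox Z^{1/2}\|u\|_2.$$
Finally, let $t\ne0$ and $\tau=-1/4t$. By \eqref{Lens} and the Cauchy--Schwarz inequality,
$$\|1_YU_tu^\flat\|_2^2=\sum_{y\in2\tau Y}\Big|\sum_{\zeta\notin\Lambda}\kappa_\tau(y-\zeta)\FT u(\zeta)\Big|^2\le\Theta\sum_{\zeta\notin\Lambda}m_\tau(\zeta)|\FT u(\zeta)|^2\le\frac{\|u\|_2^2}q.$$
Summing over $t$ completes the proof. $\hfill\square$

\subsection{Proof of Theorem \ref{Main}}

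Let $c$ be the constant of Lemma \ref{Weak}. We may assume that $\frac12-\frac1p=\frac{\delta+5}{d^2}$. Put $r=2+\frac4{d+\delta}$, so that $\frac12-\frac1r=\frac1{d+\delta+2}$.

\textbf{Paraboloids.} We prove $R_P^*(p\to r)\ll1$ for every paraboloid $P\subset\F^{n+1}$ with $n=d-1$ or $n=d-2$. The second case will be needed for the spheres. Set
$$k=\frac\delta2+\frac94,\qquad\gamma=\frac n2+k,\qquad\vartheta=1-\frac2p=\frac{2(\delta+5)}{d^2}.$$
For large $d$ we have $1\le k\le c\log n$. We claim that every $g$ supported on a set $\Omega\subset\F^{n+1}$ satisfies
\begin{equation}\label{Size}
\|\widehat g\|_{L^{p'}(P,d\sigma)}^2\ll|\Omega|^{1/\gamma}\|g\|_2^2.
\end{equation}
Assume that $\|g\|_2=1$. Let $u_t=g(\cdot,t)$ and $\psi=\sum_tU_{-t}u_t$, so that $\widehat g(\xi,Q_0(\xi))=\widehat\psi(\xi)$. For $h$ on $\F^n$, write $[h]_s=(q^{-n}\sum_\xi|\widehat h(\xi)|^s)^{1/s}$. The left side of \eqref{Size} is $[\psi]_{p'}^2$. We have
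$$[h]_2=\|h\|_2,\qquad[h]_1=Z^{-1}\|\FT h\|_1,\qquad[h]_{p'}\le[h]_1^{\vartheta}[h]_2^{1-\vartheta}\le[h]_2.$$
The triangle inequality gives $\|\psi\|_2^2\le q$, which proves \eqref{Size} when $|\Omega|\ge q^\gamma$. The kernel formula \eqref{Kernel} gives $\|\psi\|_2^2\le1+Z^{-1}\|g\|_1^2\le1+|\Omega|/Z$, which proves it when $|\Omega|\le Z$.

Suppose that $Z<|\Omega|<q^\gamma=q^kZ$. Apply Lemma \ref{Weak}, with $G$ the projection of $\Omega$ to $\F^n$, to write $\psi=a+b$. Then $\|b\|_2^2\ll q$ and $[b]_1^2\ll q^{2\sqrt n-n/2}$. Hence
$$[\psi]_{p'}^2\ll q^{7/8}+q^{1-(n/2-2\sqrt n)\vartheta}.$$
On the other hand, $|\Omega|^{1/\gamma}\ge q^{1-k/\gamma}\ge q^{1-2k/n}$. Since $\delta\le c\log d$ and $n\ge d-2$, for large $d$ we have
$$\frac{2k}n\le\frac18\qquad\mbox{and}\qquad\frac{2k}n=\frac{\delta+9/2}{n}\le\frac{(n-4\sqrt n)(\delta+5)}{d^2}=\Big(\frac n2-2\sqrt n\Big)\vartheta.$$
This proves \eqref{Size}.

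Now let $\|g\|_{r'}=1$. For $i\ge0$, let $g_i$ be the restriction of $g$ to the set where $2^{-i-1}<|g|\le2^{-i}$. This set has at most $2^{(i+1)r'}$ points. Define $s$ by $\frac1s=\frac12+\frac1{2\gamma}$. Since $2\gamma\ge d+\delta+\frac52$, we have $s>r'$. By \eqref{Size},
$$\|\widehat g\|_{L^{p'}(P,d\sigma)}\le\sum_i\|\widehat{g_i}\|_{L^{p'}(P,d\sigma)}\ll\sum_i2^{-i(1-r'/s)}\ll1.$$

\textbf{Spheres.} Let $j\in\F$ be arbitrary. The isotropic vectors of $Q$ span $\F^d$. So we can choose $d$ of them such that no non-zero vector is orthogonal to all $d$. By the triangle inequality, we may assume that $f$ is supported either at the origin or on the vectors not orthogonal to one fixed isotropic vector.

In the first case, the ratio of the two norms is $q^{d/r}|S_0|^{-1/p'}$. This is $\ll1$ because $p\ge2$ and $r\ge2d/(d-1)$.

In the second case, choose coordinates $(\xi_0,\xi_1,\xi')\in\F\times\F\times\F^n$, with $n=d-2$, such that
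\begin{equation}\label{Hyp}
Q=\xi_0\xi_1-Q_0(\xi')
\end{equation}
and $f$ is supported where $\xi_0\ne0$. Let $d\sigma_P$ be the surface measure on the paraboloid of $Q_0$. For $\lambda\ne0$, define $f_\lambda$ on that paraboloid by $f_\lambda(\xi',Q_0(\xi'))=f\big(\lambda,(j+Q_0(\xi'))/\lambda,\xi'\big)$. Then
$$(fd\sigma)^\vee(x_0,x_1,x')=\frac{q^{d-1}}{|S_j|}\cdot\frac1q\sum_{\lambda\ne0}\chi(\lambda x_0+jx_1/\lambda)\,(f_\lambda d\sigma_P)^\vee(x',x_1/\lambda).$$
Apply the Hausdorff--Young inequality in $x_0$ and Minkowski's inequality in $(x_1,x')$. Then use the paraboloid estimate and H\"older's inequality, noting that $r'\le p$:
$$\|(fd\sigma)^\vee\|_r\ll\Big(\frac1q\sum_{\lambda\neq0}\|(f_\lambda d\sigma_P)^\vee\|_r^{r'}\Big)^{1/r'}\ll\Big(\frac1q\sum_{\lambda\neq0}\|f_\lambda\|_{L^p(P,d\sigma_P)}^p\Big)^{1/p}\sim\|f\|_{L^p(S_j,d\sigma)}.$$
This completes the proof of Theorem \ref{Main}. $\hfill\square$

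\subsection{Sharpness (Theorem \ref{Nec} and Corollary \ref{Cor})}

\paragraph{Proof of Theorem \ref{Nec}.}
The case $i=0$ is due to \cite{KLP}, and we adapt their Gauss sum example. Use the coordinates \eqref{Hyp}. The form $Q_0$ has Witt index $\ell-1$, so it vanishes on some subspace $W\subset\F^n$ of dimension $i$. It induces a non-degenerate form on $W^\perp/W$, which has dimension $n-2i$. Let $\eta$ be the quadratic character. For $t\ne0$ and $x'\in W^\perp$, completing the square on $W^\perp/W$ gives
\begin{equation}\label{Gauss}
\sum_{\xi'\in W^\perp}\chi(x'\cdot\xi'+tQ_0(\xi'))=\omega\,\eta(t)^nq^{n/2}\chi(-Q_0(x')/4t),
\end{equation}
where $|\omega|=1$ and $\omega$ does not depend on $t$ or $x'$. Define
$$f(\lambda,Q_0(\xi')/\lambda,\xi')=\eta(\lambda)^n\qquad(\lambda\ne0,\ \xi'\in W^\perp),$$
and let $f=0$ elsewhere on $S_0$. Then $\|f\|_{L^p(S_0,d\sigma)}\sim q^{-i/p}$. For $x_1\neq0$ and $x'\in W^\perp$, formula \eqref{Gauss} with $t=x_1/\lambda$ gives
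$$|(fd\sigma)^\vee(x_0,x_1,x')|=\frac{q^{n/2}}{|S_0|}\Big|\sum_{\lambda\ne0}\chi\Big(\lambda\Big(x_0-\frac{Q_0(x')}{4x_1}\Big)\Big)\Big|.$$
This is $\sim q^{-(d-2)/2}$ at the $(q-1)q^{n-i}\sim q^{d-1-i}$ such points with $4x_0x_1=Q_0(x')$. The extension estimate therefore implies $q^{-(d-2)/2+(d-1-i)/r}\ll q^{-i/p}$, which is \eqref{New}. $\hfill\square$

\begin{remark}
For the paraboloid in $\F^{n+1}$, testing on $1_{W^\perp}$ and using \eqref{Gauss} gives the necessary condition $\frac{n+1-i}r+\frac ip\le\frac n2$. At $r=2(n+1)/n$, this forces $p\ge r$ as soon as $Q_0$ has a non-zero isotropic vector. Thus the endpoint estimates with $p<r$ that are conjectured for paraboloids in \cite[Conjecture 2.4]{Ko16} and \cite[Section 1]{Le19} also fail in dimensions four and higher.
\end{remark}

\paragraph{Proof of Corollary \ref{Cor}.}
Put $\Delta=c\log d$. Interpolate between Theorem \ref{Known} and the case $\delta=\Delta$ of Theorem \ref{Main}, giving the latter the weight
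$$\lambda=\frac{\delta(d+\Delta+2)}{\Delta(d+\delta+2)}\in[0,1].$$
The resulting target exponent is $2+\frac4{d+\delta}$. For large $d$, the source exponent satisfies
$$\frac12-\frac1p=\lambda\,\frac{\Delta+5}{d^2}\le\Big(1+\frac\Delta d\Big)\Big(1+\frac5\Delta\Big)\frac\delta{d^2}\le\Big(1+\frac6\Delta\Big)\frac\delta{d^2}.$$
This proves the first part. For the second, take $i=\ell-1=(d-4)/2$ in \eqref{New} to get $\frac{d+2}r+\frac{d-4}p\le d-2$. With $r=2+\frac4{d+\delta}$, this becomes $(d-4)\big(\frac12-\frac1p\big)\ge\frac\delta{d+\delta+2}$. $\hfill\square$

\section{Sharp $L^3\to L^3$ estimate for the zero radius sphere in four dimensions (Theorem \ref{Four})}\label{S3}

We may take $Q$ to be the determinant on $2\times2$ matrices. Write $\xi\cdot\zeta$ for its bilinear form, and put $S=S_0\setminus\{0\}$. We need two facts about the set $S$ of rank one matrices.

First, for each line in $\F^2$, the matrices whose columns lie on that line form a plane $\Pi\subset S_0$. Each point of $S$ lies in exactly one of these $q+1$ planes.

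Second, for each $\zeta\in S$,
\begin{equation}\label{Tangent}
|\{\xi\in S_0:\xi\cdot\zeta=0\}|\le2q^2.
\end{equation}
Indeed, by symmetry we may assume that $\zeta_{11}$ is the only non-zero entry of $\zeta$. The set is then given by $\xi_{22}=0$ and $\xi_{12}\xi_{21}=0$.

Write $Tf(x)=\sum_\xi f(\xi)\chi(x\cdot\xi)$, and let $\mathbb E$ denote the average over $x\in\F^4$. The key step is the following estimate.

\begin{lemma}\label{Tri}
Let $A,B\subset S$, and suppose that $|f|\le1_A$ and $|g|\le1_B$. Then
$$\mathbb E\,|Tf|^2|Tg|\ll q^2|A|^{1/2}|B|^{1/2}.$$
\end{lemma}

\begin{proof}
We have $|Tg|\le\sum_\Pi|T(g1_\Pi)|$. The function $T(g1_\Pi)$ is constant on the cosets of $\Pi^\perp$, and hence so is its modulus. So $|T(g1_\Pi)|$ is a linear combination of the characters $\chi(x\cdot\zeta)$ with $\zeta\in\Pi$. Write
$$|Tf(x)|^2=\sum_\zeta\kappa(\zeta)\chi(x\cdot\zeta),\qquad\kappa(\zeta)=\sum_\xi f(\xi+\zeta)\overline{f(\xi)}.$$
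By Parseval's identity and the Cauchy--Schwarz inequality,
$$\mathbb E\,|Tf|^2|Tg|\le\sum_\Pi\Big(\sum_{\zeta\in\Pi}|\kappa(\zeta)|^2\Big)^{1/2}\|g1_\Pi\|_2\le\Big((q+1)|\kappa(0)|^2+\sum_{\zeta\in S}|\kappa(\zeta)|^2\Big)^{1/2}|B|^{1/2}.$$
Here $(q+1)|\kappa(0)|^2\le(q+1)|A|^2\ll q^4|A|$. If $\xi$, $\zeta$ and $\xi+\zeta$ all lie in $S$, then $\xi\cdot\zeta=0$. Applying \eqref{Tangent} with $\zeta$ fixed, and then with $\xi$ fixed, we get
$$\max_{\zeta\in S}|\kappa(\zeta)|\le2q^2\qquad\mbox{and}\qquad\sum_{\zeta\in S}|\kappa(\zeta)|\le2q^2|A|.$$
Thus $\sum_{\zeta\in S}|\kappa(\zeta)|^2\le4q^4|A|$, and the lemma follows.
\end{proof}

\paragraph{Proof of Theorem \ref{Four}.}
Since $|S_0|\sim q^3$, the estimate $R^*_{S_0}(3\to3)\ll1$ is equivalent to
\begin{equation}\label{Cube}
\mathbb E\,|Tf|^3\ll q^2\sum_{\xi\in S_0}|f(\xi)|^3.
\end{equation}
This is trivial when $f$ is supported at the origin, so assume that $f$ is supported on $S$. List the points of $S$ in non-increasing order of $|f|$. Let $A_i$ consist of the points whose position in the list lies in $[2^i,2^{i+1})$. Put
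$$F_i=T(f1_{A_i}),\qquad a_i=2^{i/3}\max_{A_i}|f|,$$
with $a_i=0$ if $A_i$ is empty. The ordering gives $\sum_ia_i^3\le2\sum_\xi|f(\xi)|^3$. For $i,j\ge l$, the Cauchy--Schwarz inequality and Lemma \ref{Tri} give
$$\mathbb E\,|F_iF_jF_l|\le\big(\mathbb E\,|F_i|^2|F_l|\big)^{1/2}\big(\mathbb E\,|F_j|^2|F_l|\big)^{1/2}\ll q^2a_ia_ja_l\,2^{-(i-l)/12}\,2^{-(j-l)/12}.$$
For fixed values of $i-l$ and $j-l$, H\"older's inequality bounds the sum of $a_ia_ja_l$ over $l$ by $\sum_la_l^3$. The remaining sum is geometric. Since $|Tf|^3\le3\sum_l\sum_{i,j\ge l}|F_iF_jF_l|$, we obtain \eqref{Cube}.

Interpolation with the trivial $L^1\to L^\infty$ bound, together with monotonicity in $p$ and $r$, gives all pairs with $r\ge3$ and $r\ge2p'$. These two conditions are necessary, since they are the cases $i=0$ and $i=1$ of \eqref{New}. $\hfill\square$

\section{Appendix}

Here we prove the partition lemma used for Lemma \ref{Dec}. It is a version of the standard ball growing argument; compare \cite{AP}.

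\begin{lemma}\label{Metric}
Let $(I,\rho)$ be a finite pseudometric space. Let $R_0>0$, $T\ge3$ and $\mu\ge1$, and let $m\ge1$ be an integer with $\mu^m\ge|I|$. Then $I$ can be partitioned into at most $m\mu$ classes with the following property. Each class has a scale $R\in[R_0,T^mR_0]$ and a partition into clusters of diameter at most $4R$, such that any two of its clusters contain a pair of points, one from each, at distance greater than $(T-1)R$.
\end{lemma}

\begin{proof}
Put $R_j=T^jR_0$, and let $B(x,R)$ denote a closed ball. For each $x\in I$ there is an index $0\le j<m$ with
\begin{equation}\label{Grow}
|B(x,R_{j+1})|\le\mu\,|B(x,R_j)|,
\end{equation}
since otherwise $|B(x,R_m)|>\mu^m\ge|I|$. Let $I_j$ be the set of points for which $j$ is the least such index. It suffices to divide each $I_j$ into at most $\mu$ classes of scale $R=R_j$.

Choose a maximal set $N\subset I_j$ whose points are at mutual distance greater than $2R$. Assign each point of $I_j$ to a point of $N$ within distance $2R$. This produces clusters of diameter at most $4R$, each containing exactly one point of $N$. The balls $B(z,R)$, $z\in N$, are disjoint.

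List $N$ in non-increasing order of $|B(z,R)|$. Suppose that $z'$ equals or precedes $z$, and that $\rho(z,z')\le(T-1)R$. Then $B(z',R)$ is contained in $B(z,R_{j+1})$ and is at least as large as $B(z,R)$. By \eqref{Grow}, there are at most $\mu$ such points $z'$, including $z$ itself. We can therefore colour $N$ greedily with $\lfloor\mu\rfloor$ colours so that distinct points of the same colour are at distance greater than $(T-1)R$. The clusters of each colour form one class.
\end{proof}

\end{document}
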